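\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rx}{\mathord{\backslash x}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tst}[1]{\langle #1\rangle}
\newcommand{\btw}{\,..\,}
\newcommand{\best}{\mathrm{best}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Any}{\mathsf{Any}}
\newcommand{\First}{\mathsf{First}}
\newcommand{\Out}{\mathsf{Out}}

\title{ReDoS-Safe Matching of Regular Expressions with\\
One Referenced Group, Lookarounds, Atomic Groups, and Priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching engine is safe against Regular Expression Denial of Service (ReDoS) if,
for every fixed expression, its running time is near-linear in the length $n$ of the input.
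Kumabe and Uezato (ICALP 2026) gave such an engine for expressions that execute one backreference.
They asked about the other features of practical engines: lookarounds, greedy and lazy stars, and atomic groups.

We study expressions that have all of these features and one referenced group, which is not under a star.
The group may lie inside lookarounds and atomic groups.
It may be referenced any number of times, including under stars and inside negative lookarounds.

On the algorithmic side, we compute in deterministic $O(n\log^3 n)$ time the same matches, and the same capture, as a backtracking engine.
This bound needs one syntactic condition:
the stars that iterate a reference must lie at one lookaround depth and outside atomic groups.
Without the condition the time is $O(n^{3/2}\log^3 n)$.
Memoized backtracking, the general method for these expressions, has a cubic number of configurations.
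Our main tool evaluates a fixed nested automaton for all of the quadratically many possible captures at once.

On the hardness side, we give one expression with a lookahead and a single group under a star
for which time $O(n^{4/3-\varepsilon})$ would yield truly subcubic triangle detection.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
A server that runs a fixed regular expression on untrusted text can be attacked with a string on which the matcher is slow.
This attack is called ReDoS, and quadratic time has been enough to cause outages.
Kumabe and Uezato~\cite{KU} therefore call an engine \emph{ReDoS-safe} if it runs in near-linear time for each fixed expression.
Their central question is which practical features a safe engine can support.

Two separate answers are known.
Without backreferences, expressions with lookarounds, greedy and lazy stars, and atomic groups can be matched in linear time~\cite{MC,BP,FH}.
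Without those features, an expression that executes at most one backreference can be matched in $O(n\log^2 n)$ time~\cite{KU}.
Practical expressions mix the two kinds of features, and the third open direction of~\cite{KU} is to take the first kind into account.
This paper gives a safe engine for the mixture.

\paragraph{Practical expressions.}
\begin{definition}[Syntax]
Expressions over a finite alphabet $\Sigma$, with one variable $x$, are given by
\begin{align*}
E ::={}& \emptyset\mid\epsilon\mid\sigma\mid E+E\mid EE\mid E^*\mid E^{*?}\mid (E)_x\mid\rx\\
 &\mid (?{=}E)\mid(?!E)\mid(?{<}{=}E)\mid(?{<}!E)\mid(?{>}E),\qquad \sigma\in\Sigma .
\end{align*}
\end{definition}
Choices are ordered: $E+F$ prefers $E$, the greedy star $E^*$ prefers to iterate, and the lazy star $E^{*?}$ prefers to stop.
The \emph{group} $(E)_x$ stores what it matches in $x$, and the \emph{reference} $\rx$ reads that string again.
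The four \emph{lookarounds} test, without moving, whether $E$ does or does not match to the right or to the left.
The \emph{atomic group} $(?{>}E)$ commits to the first match of $E$.
Section~\ref{sec:tools} gives the semantics.
Character classes, anchors, word boundaries, and possessive stars are abbreviations in this syntax.
Groups that are never referenced do not affect the match, so we treat them as parentheses.

An atomic group or a lookahead keeps only the capture that backtracking finds first.
Priorities therefore affect even the yes/no answer, and we ask for what a backtracking engine returns.

\begin{framed}\noindent
\textbf{Backtracking Matching Problem}\\
\textbf{Fixed Object:} An expression $E$.\\
\textbf{Input:} A string $w$ of length $n$.\\
\textbf{Task:} For every start position, decide whether $E$ matches there and, if so, find the span stored in $x$.
Also list the matches of a global search, which repeatedly takes the leftmost match and resumes at its end
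(one position later if the match is empty).
\end{framed}

\paragraph{Classification of expressions.}
An expression is \emph{single-capture} if it has one group $(B)_x$ and no star encloses this group.
There is no limit on the number or placement of references.

A star \emph{iterates a reference} if it contains a reference that is not enclosed by a lookaround inside that star.
An expression is \emph{tame} if no such star lies in an atomic group, and all such stars are enclosed by the same number of lookarounds.
The following expressions, written in the usual concrete syntax, are single-capture and tame.
\begin{itemize}
\item \verb/\b(\w+)\b(?!.*\b\1\b)/ finds the last occurrence of each word.
\item \verb|<(\w+)>(?:(?!</\1>).)*</\1>| reads up to the first matching closing tag. Its star does not iterate a reference.
\item \verb/(?=(\w+))\1/ is the standard way to imitate an atomic group.
\item \verb/\b(\w+)(?:\s+\1)+\b/ and \verb/^(?!(aa+)\1+$)/ iterate a reference at lookaround depth $0$ and $1$, respectively.
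\end{itemize}

\paragraph{Known algorithmic results.}
Memoized backtracking~\cite{DSL} records the current position and both ends of the capture, which gives $\Theta(n^3)$ possible configurations.
For one group and no lookarounds or priorities, quadratic algorithms were given by Nogami and Terauchi~\cite{NT} for one reference,
and by Uezato~\cite{U26} and Bille, G{\o}rtz, and Jessen~\cite{BGJ} for several references outside stars.
We know of no earlier subquadratic bound when references occur inside lookarounds or when priorities determine the capture.

\subsection{Our Contribution}

\subsubsection{Hardness Results}
Two referenced groups already make matching as hard as triangle detection, even when neither is under a star~\cite{KU}.
We show that, in the presence of lookahead, the other restriction on single-capture expressions is needed too.

\begin{theorem}\label{thm:hard}
There is a tame expression $\Psi$ with one lookahead and one group, placed under a star, with the following property.
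Triangle detection in tripartite graphs with parts of sizes $N^2$, $N$, $N$ reduces in $O(N^3\log N)$ time
to matching $\Psi$ on a string of length $O(N^3\log N)$.
Hence matching $\Psi$ in time $O(n^{4/3-\varepsilon})$, for some $\varepsilon>0$, gives truly subcubic triangle detection in general graphs.
\end{theorem}

Several hypotheses of fine-grained complexity were refuted recently (see the introduction of~\cite{Fischer}), so we state this result as a reduction.
It excludes a safe combinatorial engine for $\Psi$ unless Boolean matrix multiplication has a truly subcubic combinatorial algorithm~\cite{VW}.
A safe engine of any kind would solve the unbalanced triangle problem above in near-linear time.

\subsubsection{Algorithmic Results}
Our main theorem is the following.

\begin{theorem}\label{thm:main}
For every tame single-capture expression, the backtracking matching problem can be solved deterministically in $O(n\log^3 n)$ time.
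\end{theorem}

Tameness is used only on long periodic parts of the input. Without it, the same algorithm is still truly subquadratic.

\begin{theorem}\label{thm:general}
For every single-capture expression, the backtracking matching problem can be solved deterministically in $O(n^{3/2}\log^3 n)$ time.
\end{theorem}

Both follow from Theorem~\ref{thm:factor}, which evaluates a nested automaton for all factors $x$ of $w$ together.
For example, fix any regular property of $w$ with the starts and ends of all occurrences of $x$ marked.
That theorem decides in near-linear time whether some factor $x$ has the property.

\paragraph{Remark: Uniformity.}
The algorithms can be constructed from $E$.
The hidden constant is large, and our construction may spend exponentials on every level of nesting.
Under the orthogonal vectors conjecture, truly subquadratic time with polynomial dependence on $|E|$
is impossible already without lookarounds~\cite{NNT}.

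\subsubsection{Open Problems}
We do not know whether tameness is necessary for near-linear time.
We also do not determine the exact exponent for one group under a star.
A third problem is to find a version of the algorithm whose constants allow it to be used in practice.

\subsection{Related Work}

\paragraph{Practical features.}
Liu et al.~\cite{Liu} study ReDoS vulnerabilities caused by backreferences.
When the expression is part of the input, matching with backreferences and lookaheads is PSPACE-complete~\cite{U24};
see~\cite{DBP} for the complexity of the JavaScript semantics.
Resolving priorities by asking whether the preferred branch can succeed is a known idea~\cite{FC,SMV}.
Our walkers in Section~\ref{sec:reduce} are a variant of propositional dynamic logic~\cite{FL}.

\paragraph{Algorithms on all factors.}
From~\cite{KU} we take the use of heavy paths of the suffix tree together with finite monoids.
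Grouping the occurrences of a periodic factor into arithmetic progressions along a suffix tree
goes back to work on the string statistics problem~\cite{AP,BLOP}.
Theorem~\ref{thm:hard} is modeled on the Word Break problem,
where Bringmann, Gr{\o}nlund, and Larsen~\cite{BGL} found the same exponent $4/3$.

\subsection{Technical Overview of Theorem~\ref{thm:main}}
The algorithm of~\cite{KU} extends two equal factors until they branch, and searches for one good pair.
This is not enough here.
A negative lookaround depends on \emph{all} occurrences of the capture, and priorities ask for the \emph{first} capture that works.

We first compile everything that happens after the capture into a nested automaton that can jump over occurrences of $x$.
We then let $x$ grow along a heavy path of the suffix tree.
The starts of its occurrences stay fixed, while their ends move through copies of the same word.
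So, during a period in which no occurrence disappears or crosses a boundary,
the behavior of a segment of $w$ depends on $x$ through just two elements of a finite monoid.
A tree over the segments stores these dependencies in near-linear space.

Next we pass sets of candidate captures down this tree.
The priority order is regular, so every set can be pruned to constant size without losing the best candidate of any start position.

If $x$ is highly periodic, unboundedly many jumps overlap and the automaton walks on something like a grid.
We shorten the period to constant length and compute the behavior in a compressed form.
For tame expressions, Parikh's theorem bounds the size of this form by the number of rows of the grid.
In general, pumping bounds it by the square of that number.

\subsection{Organization}
Section~\ref{sec:tools} contains the preliminaries, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.
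Section~\ref{sec:reduce} derives Theorems~\ref{thm:main} and~\ref{thm:general} from Theorem~\ref{thm:factor}.
Sections~\ref{sec:summaries}--\ref{sec:strips} prove Theorem~\ref{thm:factor}.

\section{Tools and Preliminaries}\label{sec:tools}

We work on a word RAM and assume $n\ge2$. Constants may depend on the fixed objects.

\paragraph{Strings.}
The \emph{positions} of $w$ are $0,\dots,n$, and $w[i\btw j)$ is the factor between positions $i$ and $j$.
An \emph{occurrence} is identified with its start position.
After linear preprocessing, the longest common prefix of two suffixes is found in $O(1)$ time~\cite{Gusfield}.
If a word has periods $a$ and $b$ and length at least $a+b$, then it has period $\gcd(a,b)$~\cite{FW}.
A primitive word $\theta$ occurs in $\theta\theta\theta\cdots$ only at multiples of $|\theta|$.

\paragraph{Semantics.}
We follow ECMAScript and add atomic groups.
A configuration is a pair $c=(p,\lambda)$, where $p$ is a position and $\lambda$ is the span stored in $x$, or $\bot$.
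The content of $\bot$ is $\epsilon$.
For a direction $d\in\{\rightarrow,\leftarrow\}$, the list $\sem E_d(c)$ contains the outcomes of $E$ in order of priority.
\begin{itemize}
\item $\emptyset$ gives the empty list and $\epsilon$ gives $[c]$.
A letter, or $\rx$, moves $p$ over that letter, or over the content of $\lambda$, in direction $d$.
The list is empty if that string is not there.
\item $\sem{E+F}_d(c)$ is $\sem E_d(c)$ followed by $\sem F_d(c)$.
\item $\sem{EF}_\rightarrow(c)$ concatenates the lists $\sem F_\rightarrow(c')$ for $c'$ in $\sem E_\rightarrow(c)$.
For $\leftarrow$, the roles of $E$ and $F$ are exchanged.
\item $\sem{E^*}_d(c)$ concatenates the lists $\sem{E^*}_d(c')$ for those $c'$ in $\sem E_d(c)$ whose position is not $p$, and then appends $c$.
The lazy star is defined in the same way but puts $c$ first.
\item $\sem{(E)_x}_d(c)$ replaces, in each $(p',\lambda')$ of $\sem E_d(c)$, the span $\lambda'$ by the span between $p$ and $p'$.
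\item $\sem{(?{>}E)}_d(c)$ keeps only the first element of $\sem E_d(c)$, if there is one.
\item $(?{=}E)$ gives $[(p,\lambda')]$ if $\sem E_\rightarrow(c)$ begins with $(p',\lambda')$, and $(?!E)$ gives $[c]$ if that list is empty.
Otherwise they give the empty list. The two lookbehinds use $\sem E_\leftarrow(c)$.
\end{itemize}
The \emph{match at $p$} is the first element of $\sem E_\rightarrow(p,\bot)$.
ECMAScript also resets the groups inside a star before each iteration.
This has no effect on single-capture expressions or on $\Psi$.

\paragraph{Monoids and logic.}
Let $h$ be a morphism from $\Sigma^*$ to a finite monoid.
After $O(n\log n)$ preprocessing, $h(w[i\btw j))$ is available in $O(1)$ time:
for each dyadic interval, store the images of its factors that start or end at its midpoint.
We use B\"uchi's theorem~\cite{Buchi} in the following form.
For a monadic second-order (MSO) formula with free position variables, there is such an $h$ for which
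the truth value depends only on the order of these positions and on the images of the factors into which they cut $w$.

\paragraph{Presburger arithmetic.}
The letter counts of the words accepted by an NFA form a Presburger-definable set~\cite{Parikh,GS}.
Every Presburger formula is equivalent to a Boolean combination of linear inequalities and congruences with fixed moduli~\cite{GS}.
So a fixed formula $F(s,\bar a)$ has a constant $P$ with the following property.
Given $\bar a$, we can split the integers in $O(1)$ time into $O(1)$ intervals, on each of which $F(s,\bar a)$ depends only on $s\bmod P$.

\paragraph{Chains.}
A \emph{chain} is a triple $(v,t_0,U)$.
It consists of the factors $x_t=w[v\btw v+t)$ for $t_0<t\le n-v$, and $U$ is the set of occurrences of $x_{t_0+1}$.
We call $t$ a \emph{time}.

\begin{lemma}\label{lem:chains}
In $O(n\log^2 n)$ time we can compute chains, with each $U$ sorted, such that every nonempty factor of $w$ lies on exactly one chain
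and $\sum|U|=O(n\log n)$.
The chain of a given factor $w[i\btw j)$ can be found in $O(\log n)$ time.
\end{lemma}
\begin{proof}
Take the heavy paths of the suffix tree of $w$ followed by an end marker, each together with the light edge above it.
The factors that end on one such path form a chain, where $v$ is the suffix at its leaf.
A position $i$ belongs to $U$ only if the path from the root to the leaf of $i$ meets this heavy path.
There are $O(\log n)$ such heavy paths, and $w[i\btw j)$ lies on one of them.
\end{proof}

\section{Hardness}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let the parts be $V_1,V_2,V_3$, of sizes $N^2,N,N$.
Give each vertex $u\in V_2\cup V_3$ a distinct \emph{name} $[u]$, consisting of $O(\log N)$ bits between square brackets.
Let $\Gamma$ match one bit or bracket, and let $I$ match a bracketed string of bits.

Let $T$ be the list of all names in $V_2$, then the symbol $@$, then the list of all names in $V_3$.
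For $b\in V_2$ and $c\in V_3$, let $T(b,c)$ be the factor of $T$ strictly between $[b]$ and $[c]$.
For $a\in V_1$, let $L_a$ and $R_a$ list the names of its neighbors in $V_2$ and in $V_3$.
Define
\[
w=\Bigl(\prod_{a\in V_1}\$\,L_a\,\natural\,T\,\natural\,R_a\Bigr)\ \$\ \#\prod_{bc\text{ an edge}}\bigl(T(b,c)\,\#\bigr),
\]
where $b\in V_2$ and $c\in V_3$ in the last product. Then $|w|=O(N^3\log N)$. Let
\[
\Psi=\Sigma^*\,\$\,\Gamma^*\,\Bigl((I+\Gamma^*@\,\Gamma^*)_x\,
\bigl(\Gamma^*\natural\,\Gamma^*\rx+(?{=}\Sigma^*\#\,\rx\,\#)\bigr)\Bigr)^*\,\Gamma^*\$ .
\]
There is no atomic group and the lookahead captures nothing, so $\Psi$ matches exactly when some sequence of choices succeeds.
The lookahead holds exactly when $x=T(b,c)$ for an edge $bc$. In particular, it fails when $x$ is a name.

A successful run enters the loop in some $L_a$ and must leave it in $R_a$.
In the first iteration no $@$ is within reach.
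So this iteration captures a name $[b]$ in $L_a$ and stops just after $[b]$ in $T$.
In the second iteration the first alternative fails.
If $x$ is a name, then $@$ comes before the next $\natural$.
If $x$ contains $@$, then it cannot be read after that $\natural$.
So $x=T(b',c)$ for an edge $b'c$.
Since $T$ has only one $@$, we have $b'=b$, and the iteration stops just before $[c]$.
The third iteration must capture $[c]$ and find it in $R_a$.
Thus $abc$ is a triangle. Conversely, every triangle gives these three iterations.

Finally, take a graph on $m$ vertices.
Use three copies of its vertex set, and split two of them into groups of $N=\lceil\sqrt m\,\rceil$ vertices.
This gives $O(m)$ instances of the unbalanced problem.
Matching in time $O(n^\gamma)$, with $\gamma\ge1$, solves them all in $m^{1+3\gamma/2}\log^{O(1)}m$ time,
which is truly subcubic for $\gamma<4/3$.
\end{proof}

\section{From Matching to Factor Evaluation}\label{sec:reduce}

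\subsection{The Factor Evaluation Problem}

\begin{definition}[Walkers and tests]
A \emph{walker} is an NFA with a direction, left or right.
Each transition is labeled by a letter, by the \emph{jump} symbol $\rx$, or by a test.
A \emph{test} is a Boolean combination of terms $\tst A$, where each $A$ is a previously defined walker.

Fix $w$ and a nonempty string $x$.
A letter transition moves over that letter of $w$ in the direction of the walker.
A jump moves over an occurrence of $x$ in that direction.
A test transition stays in place and requires its test to hold there.
The term $\tst A$ holds at $p$ if $A$, started at $p$, can reach a final state.

A walker is \emph{looping} if a jump transition lies on a cycle.
A test is \emph{tame} if no looping walker in it has another looping walker nested, at any depth, in its tests.
\end{definition}

Let $B$ be an expression without groups or references.
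For a set $S$ of positions, let $\best_i(S)$ be the first position in $\sem B_\rightarrow(i,\bot)$ that belongs to $S$,
or $\bot$ if there is none.

\begin{framed}\noindent
\textbf{Factor Evaluation Problem}\\
\textbf{Fixed Objects:} A test $\varphi$ and an expression $B$ without groups or references.\\
\textbf{Input:} A string $w$ of length $n$.\\
\textbf{Task:} (a) For every $i$, compute $\best_i\{\,j>i:\varphi\text{ holds at $i$ for }x=w[i\btw j)\,\}$.\\
(b) Build a data structure that, given $p$ and $i<j$, decides in $O(\log n)$ time whether $\varphi$ holds at $p$ for $x=w[i\btw j)$.
\end{framed}

\begin{theorem}\label{thm:factor}
The factor evaluation problem can be solved in $O(n\log^3n)$ time if $\varphi$ is tame, and in $O(n^{3/2}\log^3n)$ time for every $\varphi$.
\end{theorem}

\subsection{Compiling an Expression}

Let $E$ be single-capture with group $(B)_x$.
References inside $B$ are always executed with $\lambda=\bot$, so we replace them by $\epsilon$.

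The usual compilation for backtracking engines turns $E$, and the body of each lookaround and atomic group outside $B$, into a \emph{routine}.
A routine has finitely many states, a start state, and a direction.
An atomic routine has the direction of its caller.
Each state carries one instruction:
\begin{itemize}
\item accept, fail, read a letter, or read $x$;
\item $\mathrm{split}(q_1,q_2)$, which tries $q_2$ only if $q_1$ fails;
\item call a routine as a positive lookaround, a negative lookaround, or an atomic group;
\item capture, which tries the outcomes of $B$ in order.
\end{itemize}
To forbid empty iterations, a state also records which enclosing stars of its routine have not yet moved in their current iteration.
So the successor of a read of $x$, or of an atomic call, may depend on whether the position changed.
No cycle of states can be traversed without moving.
The \emph{result} of a state at a configuration is the first configuration in which backtracking accepts in the routine of that state.

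A state is \emph{late} if the capture instruction cannot be reached from it, even through calls.
No star encloses the group.
Hence the capture instruction has a single successor, which is late,
and the same holds for each call of a routine that contains the group at any depth.

\begin{lemma}\label{lem:late}
Each late state $q$ has walkers $\Any_q$ and $\First_q$ with the following properties, whenever the content of $x$ is nonempty.
\begin{enumerate}
\item $\tst{\Any_q}$ holds at $p$ if and only if $q$ has a result at $p$.
\item $\First_q$ is deterministic given the values of its tests.
It reaches a final state exactly when $q$ has a result, and then it stops at the position of the result.
\item If $E$ is tame, then $\tst{\Any_q}$ is tame.
If in addition $q$ belongs to an atomic routine, then neither $\First_q$ nor any walker nested in it is looping.
\end{enumerate}
\end{lemma}
\begin{proof}
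We use induction on the nesting of routines.
Both walkers copy the states reachable from $q$, with accepting states final and reads of $x$ turned into jumps.
A lookaround with start state $r$ becomes the test $\tst{\Any_r}$ or its negation.
An atomic call becomes a copy of $\First_r$, with one extra bit that records whether it has moved.
In $\Any_q$, a split is a nondeterministic choice.
In $\First_q$, the instruction $\mathrm{split}(q_1,q_2)$ goes to $q_1$ if $\tst{\Any_{q_1}}$ holds and to $q_2$ otherwise.

Calls have at most one outcome, and backtracking explores a finite tree of choices.
It succeeds if some branch accepts, and it returns the first such branch. This proves 1 and 2.

A cycle through a jump comes from a star that iterates a reference, either in the routine of $q$ or in a copied atomic routine.
If $E$ is tame, such a star lies in no atomic group and at one fixed lookaround depth.
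Every walker nested in $\Any_q$ is of the form $\Any_r$, where $r$ is inside an atomic group or at greater lookaround depth than $q$.
If $q$ is in an atomic routine, all walkers nested in $\First_q$ come from inside that atomic group. This proves 3.
\end{proof}

\begin{lemma}\label{lem:pref}
There is a morphism $h_B$ from $\Sigma^*$ to a finite monoid with the following property.
For $i\le j\le j'$, the images of $w[0\btw i)$, $w[i\btw j)$, $w[j\btw j')$, and $w[j'\btw n)$
determine which of $j$, $j'$, $\bot$ is $\best_i\{j,j'\}$.
\end{lemma}
\begin{proof}
Apply the construction of Lemma~\ref{lem:late} to $B$ followed by the check ``the position is $j$ or $j'$''.
The resulting walker $\First$ leads from $i$ to $\best_i\{j,j'\}$.
There are no jumps, and reachability is MSO-definable. So the answer is MSO-definable in $i,j,j'$, and B\"uchi's theorem applies.
\end{proof}

\subsection{The Reduction}

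\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
For every state $q$ and position $p$ we compute an entry $\Out(q,p)$ that describes the result of $q$ at $(p,\bot)$.
It is either \emph{fail} or a triple $(\lambda,p',\pi)$.
Here $\lambda$ is the span in the result, and $\pi$ is a walker that leads from $p'$ to the position of the result when $x$ has the content of $\lambda$.
The walker $\pi$ is a concatenation of $\First$ walkers, and it is trivial if that content is empty.

We use memoized recursion, which terminates because every cycle moves.
An accepting state gives $(\bot,p,\text{trivial})$.
For a read, a split, or a negative lookaround, we fail or copy the entry of the appropriate successor. Two cases remain.

\smallskip\noindent\emph{Capture, with successor $q'$.}
Suppose that the direction is $\rightarrow$; otherwise apply Theorem~\ref{thm:factor} to the reversed string and the mirrored fixed objects.
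Task (a) for the test $\tst{\rx\cdot\Any_{q'}}$ gives the best $j>p$ for which the rest of the routine succeeds.
The empty capture $j=p$ succeeds exactly when $\Out(q',p)$ does.
Choose between these two candidates by Lemma~\ref{lem:pref}, and fail if the outcome is $\bot$.
If $j>p$ wins, the entry is $((p,j),j,\First_{q'})$.
If $p$ wins, it is $\Out(q',p)$ with the span set to $(p,p)$.

\smallskip\noindent\emph{Positive lookaround or atomic call of $r$, with successor $q'$.}
If $\Out(r,p)$ fails, so does $q$. Otherwise let $\Out(r,p)=(\lambda,p',\pi)$.
If the content of $\lambda$ is empty, copy $\Out(q',p)$ for a lookaround and $\Out(q',p')$ for an atomic group,
and keep the span $\lambda$ if $\lambda\ne\bot$.
If the content is nonempty, then $q'$ is late and we make one query of type (b).
For a lookaround, we test $\tst{\Any_{q'}}$ at $p$ and return $(\lambda,p,\First_{q'})$ on success.
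For an atomic group, we test $\tst{\pi\cdot\Any_{q'}}$ at $p'$ and return $(\lambda,p',\pi\cdot\First_{q'})$ on success.

\smallskip
The walker $\pi$ gains a factor only when we return from an atomic call.
So all these tests come from a finite set determined by $E$, and we apply Theorem~\ref{thm:factor} to each of them in advance.
When $\pi$ occurs in a test, it consists of $\First$ walkers of atomic routines, all with the direction of $q'$.
By Lemma~\ref{lem:late}, all the tests are therefore tame if $E$ is tame.
The table has $O(n)$ entries and takes $O(n\log n)$ further time.
The entries of the start state of $E$ decide matching, and give the span, at every position.

To find the end of a match of length $\ell$, follow $\pi$ from $p'$.
This takes $O(\ell+1)$ moves.
Each needs at most one longest-common-prefix query or one query of type (b) for a test $\tst{\Any_q}$.
The matches of a global search do not overlap, so listing them takes $O(n\log n)$ time.
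\end{proof}

\section{Finite Summaries}\label{sec:summaries}

From now on, $\varphi$ and $B$ are fixed as in the factor evaluation problem.

\subsection{Segments and Their Relations}

For a nonempty string $x$, let $G_x$ be the multigraph on the positions of $w$ with the following edges.
A \emph{letter edge} joins $p$ and $p+1$ and is labeled by the letter between them.
A \emph{jump edge} joins $i$ and $i+|x|$ for every occurrence $i$ of $x$.

Let $Q$ be the disjoint union of the state sets of all walkers in $\varphi$.
The \emph{value} $\val(p)\subseteq Q$ is the set of states from which the corresponding walker, placed at $p$, can reach a final state.
It determines whether $\varphi$ holds at $p$.

The values obey a local equation.
Order the walkers so that nested ones come first.
The part of $\val(p)$ that belongs to a walker $A$ is a fixed function of the parts of $\val(p)$ for earlier walkers,
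the labels of the edges that leave $p$ in the direction of $A$, and the parts for $A$ at their other ends.
By induction on the walker and then on the position, these equations have a unique solution.
The same holds on any set of vertices if the values at the outer ends of the edges leaving it are prescribed.

An \emph{assignment} gives each edge a pair of values, one for each end.
A vertex is \emph{satisfied} if all its edges give it the same value and this value obeys the equation.
Exactly one assignment satisfies all vertices of $G_x$.

A \emph{cut} lies between two consecutive positions, or at an end of the graph.
Its \emph{signal} is the list of pairs on the edges that cross it, with the letter edge first and the jump edges in left-to-right order.
A \emph{segment} is the set of vertices between two cuts.
Its \emph{relation} is the set of pairs of signals, at its two cuts, that extend to an assignment satisfying all its vertices.
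The relation of the union of two adjacent segments is the composition of their relations.
We only use cuts crossed by at most nine edges, so there are finitely many signals and relations.

Consider a path that spells a nonempty word $u$ and has no jump edges.
The \emph{type} of $u$ consists of its first and last letters, and of the possible combinations of pairs on the first and last edges
in assignments that satisfy all inner vertices.
The empty word has a type of its own.
The type of a concatenation is determined by the types of its parts, so types form a finite monoid.
Let $h\colon\Sigma^*\to M$ map a word to its type and its image under $h_B$, and take $M=h(\Sigma^*)$.

The \emph{marks} of a segment are its first and last vertices and the ends of jump edges in it.
A \emph{stretch} is the path between two consecutive marks. The definition of types gives the following.

\begin{lemma}\label{lem:replace}
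Replacing stretches by words with the same images under $h$ does not change the relation of a segment.
For given signals, it also does not change the pairs on the edges incident to marks.
\end{lemma}

\subsection{Representative Sets}

Let $S$ be a set of positions with minimum $s_1$ and maximum $s_2$.
An \emph{alignment} of $S$ is a pair $(i,\delta)$ with $i\le s_1+\delta$ and $w[s_1+\delta\btw s_2+\delta)=w[s_1\btw s_2)$.
A subset $S'\subseteq S$ \emph{represents} $S$ if
\[
\best_i(S'+\delta)=\best_i(S+\delta)\qquad\text{for every alignment $(i,\delta)$ of $S$.}
\]
An alignment of a set is an alignment of each nonempty subset.
So representation is transitive and is preserved by unions.
A set is \emph{small} if it has at most $|M|^3$ elements.

For an interval $I=[s_1,s_2]$ and $s\in I$, the \emph{profile} of $s$ is
\[
\tau_I(s)=\bigl(h(w[s_1\btw s)),\,h(w[s\btw s_2))\bigr)\in M^2 .
\]
If $I\subseteq I'$, then $\tau_{I'}(s)$ can be computed from $\tau_I(s)$ in $O(1)$ time, without knowing $s$.

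\begin{lemma}\label{lem:rep}
After $O(n\log n)$ preprocessing, we can do the following.
\begin{enumerate}
\item Given $S$, compute a small set that represents it in $O(|S|)$ time.
\item Given $I$ and $\tau$, compute a small set that represents $\{s\in I:\tau_I(s)=\tau\}$ in $O(\log n)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(i,\delta)$ be an alignment of $S$.
By Lemma~\ref{lem:pref}, all comparisons within $S+\delta$ depend on the alignment only through
the images of $w[0\btw i)$, $w[i\btw s_1+\delta)$, and $w[s_2+\delta\btw n)$.
For each of the $|M|^3$ triples of images, scan $S$ and keep the winner. This proves 1.

For 2, store the answer for every dyadic interval and every profile, computing it from the two halves by part 1.
Any $I$ is a union of $O(\log n)$ dyadic intervals. Convert their profiles to profiles in $I$, take the union, and apply part 1.
\end{proof}

\section{Decomposing a Chain into Stages}\label{sec:stages}

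\subsection{Strips}

Periodic captures lead to the following graphs.
A \emph{strip} is given by a nonempty word $u$ of length at most $2|M|$ and integers $N\ge D\ge1$.
Its vertices are $0,\dots,N$, and its letter edges spell a prefix of $uuu\cdots$.
It has a jump edge from $s$ to $s+D$ for every multiple $s$ of $|u|$ with $0\le s\le N-D$.
It also has at most four \emph{ports}.
A port is an edge that leaves the strip from a vertex within distance $D$ of $0$ or $N$, with a prescribed value at its outer end.
The \emph{height} of the strip is $H=\lceil N/D\rceil$.

A \emph{description with period $P$} of a function on $\{0,\dots,N\}$ is a partition into intervals
on each of which the function depends only on the residue modulo $P$, together with those values.
Its \emph{size} is the number of intervals.

\begin{lemma}\label{lem:strip}
There is a constant $P$ such that, for every strip, a description of $\val$ with period $P$ can be computed within the following bounds.
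\begin{enumerate}
\item If $\varphi$ is tame, the size is $O(H)$ and the time is $O(H\log(H+1))$.
\item For every $\varphi$, the size and the time are $O(\min(N,H^2))$.
\end{enumerate}
\end{lemma}

We prove this lemma in Section~\ref{sec:strips}.

\subsection{Stages}

Fix a chain $(v,t_0,U)$ and identify time $t$ with position $v+t$, so that sets of times have profiles and representatives.
For a power of two $L$, the times of the chain with $L\le t<2L$ form a \emph{scale}.
Fix a nonempty scale, let $y$ be its shortest factor, and let $u_0<u_1<\cdots$ be the occurrences of $y$.
We extract them from $U$ in $O(|U|)$ time. They include the occurrences of every $x_t$ in the scale.
A \emph{progression} is a set $\{u_k:k_1\le k\le k_2,\ k\equiv k_1\pmod P\}$.

\begin{lemma}\label{lem:stages}
We can split the scale into intervals, called \emph{stages}, and choose for each stage a partition of the positions into segments.
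There are $O(|U|)$ segments over all stages, and at most nine edges of $G_{x_t}$ cross a cut at any time $t$ of its stage.
For each segment, its stage splits into $O(1)$ \emph{calm} intervals $I$ with the following properties.
\begin{enumerate}
\item For $t\in I$, the relation of the segment in $G_{x_t}$ depends only on $\tau_I(t)$.
\item Call $\tau_I(t)$, together with the signals at the two cuts, the \emph{situation} at time $t$.
The set of occurrences of $x_t$ in the segment at which $\varphi$ holds depends only on the situation.
It is a union of progressions.
\item Given $t$, its situation, and a position $p$ of the segment, $\val(p)$ can be found in $O(\log n)$ time.
\end{enumerate}
Let $W=|U|$ if $\varphi$ is tame, and $W=|U|^{3/2}$ otherwise.
All these relations and progressions can be computed in $O(W\log n)$ time, and there are $O(W)$ progressions in total.
\end{lemma}

\begin{proof}
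\emph{Periodic and sparse times.}
Suppose that two occurrences of $y$ are at distance at most $L/4$, and let $\rho$ be the smallest distance.
Then $\rho$ is the smallest period of $y$.
Indeed, the smallest period divides $\rho$ by the theorem of Fine and Wilf, and if it were smaller it would give a closer pair of occurrences.
Hence the prefix $\theta$ of $y$ of length $\rho$ is primitive.

Call a time $t$ of the scale \emph{periodic} if $x_t$ has period $\rho$.
These times form an initial part of the scale, which one longest-common-prefix query finds.
All other times are \emph{sparse}. If there is no close pair of occurrences of $y$, every time is sparse.
At a sparse time, any two occurrences of $x_t$ are more than $L/4$ apart.
Otherwise their distance would be a period of both $x_t$ and $y$, hence a multiple of $\rho$, and $x_t$ would have period $\rho$.

\smallskip\noindent\emph{Sparse stages.}
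Split the sparse times into at most four stages, each with its last and first times differing by less than $L/4$.
Cut just before every occurrence of the shortest factor of the stage.
At most eight jump edges cross a cut, and at most nine occurrences can touch or pass over a segment.

\smallskip\noindent\emph{Periodic stages.}
Group the occurrences of $y$ into \emph{clusters}, that is, maximal arithmetic sequences with difference $\rho$.
For a cluster, let $R$ be the right end of the maximal factor with period $\rho$ that starts at its first occurrence.
At a periodic time $t$, the occurrences of $x_t$ in this cluster are its elements $i$ with $i+t\le R$.
If $i'$ is an occurrence in a later cluster, then
\begin{equation}\label{eq:overlap}
R<i'+\rho .
\end{equation}
Otherwise $\theta$ would occur at $i'$ inside that periodic factor.
By primitivity, $i'$ would be in phase with the cluster, and so would belong to it.

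A periodic stage consists of the periodic times with one value of $e=\lfloor t/\rho\rfloor$. Note that $e\ge4$.
Cut just before each cluster that is still nonempty at the first time of the stage.
By~\eqref{eq:overlap}, these cuts are more than $3\rho$ apart.
Moreover, only the last current occurrence of a cluster can cross the next cut, and it ends among the first $\rho$ vertices after that cut.

A cluster of $K$ occurrences of $y$ loses one occurrence every $\rho$ times, so it appears in at most $K+1$ stages.
Every stage has a nonempty cluster, since $x_t$ occurs at $v$.
Thus there are $O(|U|)$ segments in all, and we obtain them by filtering the list of clusters from stage to stage.

\smallskip\noindent\emph{Calm intervals.}
An \emph{event} of a segment is a time at which a jump edge that touches or passes over it disappears,
or at which the end of a jump edge moves across one of its cuts.
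In a sparse stage, each of at most nine occurrences causes $O(1)$ events.
In a periodic stage, only the last two occurrences of the segment's cluster and of the preceding cluster can cause events.
The events split the stage into $O(1)$ calm intervals.

Let $I=[t_1,t_2]$ be calm.
During $I$, the end of an occurrence $i$ moves through the \emph{window} from $i+t_1$ to $i+t_2$,
which spells $w[v+t_1\btw v+t_2)$.
Different windows are disjoint, because $t_2-t_1$ is smaller than the distance between any two occurrences.
No other mark lies strictly inside a window.
For the first and last vertices of the segment, and so for the only start in a sparse segment, this follows from the absence of events.
In a periodic segment the starts are $\rho$ apart.
Each window of the cluster lies between two consecutive positions of their phase,
and a window of the preceding cluster lies before the second start.

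So every stretch is a fixed word, possibly preceded by $w[v+t\btw v+t_2)$ and possibly followed by $w[v+t_1\btw v+t)$.
Its image is determined by $\tau_I(t)$, and this image also shows whether its two marks coincide.
Lemma~\ref{lem:replace} now gives property 1 and the first claim of property 2.

\smallskip\noindent\emph{Computation.}
Fix a segment, a calm interval, and a profile.
If the segment is sparse, or its cluster has at most two current occurrences, it has $O(1)$ marks.
Replace every stretch by a shortest word with the same image, and try all assignments.

Otherwise, let the \emph{core} run from the start of the second occurrence of the cluster to the end of the second-last one.
By~\eqref{eq:overlap}, it lies in the segment and contains no end of a jump edge from another cluster.
Write $\theta=\theta_1\theta_2$, where $x_t=\theta^e\theta_1$ and $\theta_2\neq\epsilon$.
The profile determines $h(\theta_1)$ and $h(\theta_2)$.
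Replace $\theta_1$ and $\theta_2$ throughout the core by shortest words $\alpha$ and $\beta$ with these images, which have length less than $|M|$.
Every stretch of the core is a product of these factors, so its image is unchanged.

The core becomes a strip with $u=\alpha\beta$ and $D=e|u|+|\alpha|$.
Its ports are two letter edges and the jump edges of the first and last occurrences.
The two jump ports are attached at the vertices $D-|u|$ and $N-D+|u|$.
Outside the core there are $O(1)$ marks, and we shorten the stretches there as before.
Try all assignments to the $O(1)$ edges that do not lie inside the core.
For each of them, solve the strip by Lemma~\ref{lem:strip} and check consistency.

This gives the relation of the segment and a description of the solution for each situation.
The starts in the strip are the multiples of $|u|$ up to $N-D$, so each interval of the description yields at most $P$ progressions.

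For property 3, find the mark at $p$, or the stretch containing $p$, by arithmetic.
Look up the pairs on the adjacent edges by binary search in the stored description.
If $p$ is inside a stretch, these pairs and the images of the two parts into which $p$ divides it determine $\val(p)$, by uniqueness.

\smallskip\noindent\emph{Total cost.}
Put $e_0=L/\rho$ and consider a cluster of $K$ occurrences of $y$.
It appears in $O(\min(K,e_0))$ stages.
In each of them we solve $O(1)$ strips with $N=O(K+e_0)$ and $H=O(1+K/e_0)$.
If $K\le e_0$, the total size of the descriptions is $O(K)$.
If $K>e_0$, it is $O(e_0\cdot K/e_0)=O(K)$ for tame $\varphi$, and in general it is
\[
O\bigl(e_0\cdot\min(K,K^2/e_0^2)\bigr)=O(K^{3/2}).
\]
The time exceeds the size by a factor of $O(\log n)$ at most. Summing over the clusters proves the lemma.
\end{proof}

\section{Data Structure for Factor Evaluation}\label{sec:ds}

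We now prove Theorem~\ref{thm:factor}.
Process every scale of every chain by Lemma~\ref{lem:stages}.
For a stage with $m$ segments, build a balanced binary tree whose leaves are these segments in order.
A node stands for the union of the segments below it.
Its calm intervals are the common refinement of their calm intervals, and its situations are defined as for a single segment.
There are $O(m\log(m+1))$ calm intervals in the tree.
Each stores pointers to the calm intervals of the two children that contain it.

\paragraph{Step 1: Relations, bottom-up.}
For each node, calm interval $I$, and profile $\tau$, we store the relation of the node at those $t\in I$ with $\tau_I(t)=\tau$.
Lemma~\ref{lem:stages} provides it at the leaves.
At an inner node, convert $\tau$ to profiles in the intervals of the two children and compose their relations.
This takes $O(1)$ time per interval.

If we know the situation of a node at time $t$, we can now compute the situations of its children in $O(1)$ time.
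The profiles are obtained by conversion.
The signal at the middle cut is the only one compatible with the two outer signals and the two relations.
Indeed, a second compatible signal would give a second assignment satisfying all of $G_{x_t}$.

\paragraph{Step 2: Candidate times, top-down.}
For each node, calm interval $I$, and situation, we compute a small set that represents the times in $I$ having that situation.
No edge crosses the cuts of the root, so there Lemma~\ref{lem:rep}(2) applies.
It costs $O(\log n)$ time for each of the $O(m)$ intervals.

All times that share a calm interval and a situation at a node also share them at each child.
So we pass each nonempty set to the corresponding entry of each child, and prune the unions by Lemma~\ref{lem:rep}(1).
This takes $O(1)$ time per interval.
The invariant holds because representation is transitive and preserved by unions.

\paragraph{Step 3: The best capture of each position.}
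At a leaf, each calm interval and situation has a small set $S$ of times.
It also has a list of progressions, which contain exactly the occurrences in that segment at which $\varphi$ holds in that situation.
We must offer $S$ to every member of these progressions.

For the whole scale, keep one segment tree over the occurrences $u_k$ for each residue of $k$ modulo $P$.
A progression is a union of $O(\log n)$ nodes of one tree.
Add $S$ to the set stored at each of these nodes, and prune that set.
At the end of the scale, each occurrence $i$ collects the sets on its path to the root.
For each time $t$ in them, it compares $i+t$ with its best candidate so far, by Lemma~\ref{lem:pref}.

To see that this is correct, fix $i$.
Every time $t$ represented at a node above $i$ has the property that $x_t$ occurs at $i$ and $\varphi$ holds there.
Conversely, every time of the scale with this property is represented at such a node.
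Since these factors all occur at $i$, the pair $(i,i-v)$ is an alignment of every set involved.
So no pruning step loses the best candidate of $i$.
Each factor $w[i\btw j)$ lies in some scale of some chain, so we have solved task (a).

\paragraph{Step 4: Queries.}
Given $p,i,j$, find the chain of $w[i\btw j)$ and put $t=j-i$.
Find the stage of $t$, the segment of $p$, and the calm interval of $t$ at the root by binary search.
Compute the profile at the root, and descend to the leaf as in Step 1.
Then apply Lemma~\ref{lem:stages}(3). This takes $O(\log n)$ time and solves task (b).

\paragraph{Time Complexity Analysis.}
A scale has $O(|U|)$ segments and $O(W)$ progressions, so it costs $O(W\log n)$ time.
Each chain has $O(\log n)$ scales.
By Lemma~\ref{lem:chains}, $\sum|U|=O(n\log n)$, and hence $\sum|U|^{3/2}=O(n^{3/2}\log n)$.
The total time is $O(n\log^3n)$ for tame $\varphi$ and $O(n^{3/2}\log^3n)$ in general. \qed

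\section{Evaluating Strips}\label{sec:strips}

It remains to prove Lemma~\ref{lem:strip}.
We treat the walkers one at a time, nested ones first.
By symmetry, let the current walker $A$ move to the right.
Call a letter transition a \emph{step}.
A path of $A$ in the strip is \emph{successful} if it reaches a final state,
or leaves through a port into a state of the prescribed value.
The part of $\val(s)$ for $A$ is the set of states that have a successful path from $s$.

The \emph{data} of $A$ at a vertex $s$ consists of the next letter, the presence of an outgoing jump edge of the strip,
the ports at $s$, and the values of the tests of $A$.

\paragraph{Sweeps.}
Suppose that we have a description, with period $P_0$, of the data and of the states that succeed at each vertex by jumping immediately.
Then the value for $A$ at $s$ is a function of this information at $s$ and of the value at $s+1$.
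Inside one interval, the pair formed by the value and the residue modulo $P_0$ evolves deterministically from right to left.
After at most $c=2^{|Q|}P_0$ vertices it enters a cycle whose length divides $c!$.

So we obtain a description of the values, with period $c!$, in time linear in the size of the given description.
Each interval is split into at most two, and the new boundary is within distance $c$ of an old one.
We call this operation a \emph{sweep}.
Descriptions can also be shifted by $D$, and combined pointwise, in linear time.

\subsection{Tame Tests}

\paragraph{Walkers that are not looping.}
A path of such a walker makes $O(1)$ jumps.
One sweep finds the states that succeed with no jump inside the strip.
From the states that succeed with at most $r$ jumps, a shift by $D$ and another sweep give those that succeed with at most $r+1$.
Thus the size and the period of the description grow by bounded amounts, and the size grows at most linearly.

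Now suppose that no walker nested in $A$ is looping.
The letters, jump edges, and ports have a description of size $O(1)$ whose boundaries are within $O(D)$ of $0$ or $N$.
Each shift or sweep preserves this property.
So the data of $A$ is periodic on each of $c=O(1)$ intervals $I_1,\dots,I_c$, and all but one of these have length $O(D)$.

\paragraph{Looping walkers.}
By tameness, the data of a looping walker $A$ has the form just described, say with period $P_0$.
Add the residue of the position modulo $P_0$ to the state of $A$.
The moves available in $I_z$ are then those of an NFA over the two letters \emph{step} and \emph{jump}.
This NFA comes from a fixed finite family, since it depends only on the periodic data and on $D\bmod P_0$.

A successful path visits the intervals in increasing order.
It consists of one piece in each visited interval, and consecutive pieces are joined by a single move.
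A piece in $I_z$ with $a_z$ steps and $b_z$ jumps advances by $a_z+b_zD$.
As it only moves right, it stays in $I_z$ exactly when its first and last positions do.
By Parikh's theorem, the pairs $(a_z,b_z)$ that are possible between two given states form a Presburger-definable set.

Enumerate all vectors $(b_1,\dots,b_c)$ with $0\le b_z\le|I_z|/D$.
There are $O(H)$ of them, because all but one of the ranges have constant size.
Fix such a vector and a state $q$.
The set of vertices from which $q$ has a successful path with these jump counts is defined by a Presburger formula from a fixed finite family.
Its parameters are $D$, the boundaries of the intervals, the numbers $b_z$, and the products $b_zD$.
So this set has a description of size $O(1)$ with a fixed period, computable in $O(1)$ time.

To take the union of these $O(H)$ sets, sort the boundaries and scan them with one counter for each state and residue.
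This gives a description of size $O(H)$ in $O(H\log(H+1))$ time.
Any walker that has $A$ nested in it is not looping, so it keeps the size $O(H)$.
This proves Lemma~\ref{lem:strip}(1).

\subsection{Arbitrary Tests}

Let $Z$ be the set of integers that are congruent modulo $D$ to $0$, to $N$, or to the vertex of a port.
Write $\mathrm{dist}(s)$ for the distance from $s$ to $Z$.
A jump preserves $\mathrm{dist}$, and a step changes it by at most one.
Call a function \emph{$(C,P)$-regular} if it has period $P$ on every interval of vertices on which $\mathrm{dist}>CH$.
The letters, the ports, and the presence of jump edges are $(1,|u|)$-regular.

\begin{lemma}\label{lem:pump}
If the data of $A$ is $(C,P_0)$-regular, then the values for $A$ are $(C',P')$-regular,
where $C'$ and $P'$ depend only on $C$, $P_0$, and $|Q|$.
\end{lemma}
\begin{proof}
Let $m=P_0|Q|$ and $P'=m!$.
Take a successful path from a state $q$ at a vertex $s$ with $\mathrm{dist}(s)>C'H$, where $C'$ is sufficiently large.
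We construct a successful path from $q$ at each of $s+P'$ and $s-P'$. This proves the lemma.

Consider the longest initial part of the path on which $\mathrm{dist}>CH+P'$.
Any move in this part stays valid when it is translated by a multiple of $P_0$ of absolute value at most $P'$.
If this part is the whole path, then it ends in a final state, because ports lie in $Z$.
In that case we translate the whole path.

Otherwise, this part has at least $(C'-C)H-P'-1$ steps and at most $H$ jumps.
For large $C'$, it therefore contains a portion with no jumps and at least $m^2P'$ steps.
Split that portion into $mP'$ blocks of $m$ steps.
In each block, some pair of a state and a residue modulo $P_0$ repeats.
This gives a cycle whose number of steps is a multiple of $P_0$ between $1$ and $m$.
At least $P'$ of these cycles have the same number $g$ of steps, and $g$ divides $P'$.

Delete $P'/g$ of them, or traverse $P'/g$ of them twice.
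Keep the path after the portion fixed, and translate the earlier moves accordingly.
Every move is translated by a multiple of $P_0$ of absolute value at most $P'$, so the new path is valid.
It starts at $s+P'$ in the first case and at $s-P'$ in the second.
\end{proof}

By induction over the walkers, there are constants $C$ and $P$ for which all data and all values are $(C,P)$-regular.

If $N\le H^2$, solve the equations directly in $O(N)$ time.
Otherwise, split the strip into $O(H)$ rows of $D$ consecutive vertices.
Each row has $O(H)$ vertices with $\mathrm{dist}\le CH$.
So on a row, the data and the values have descriptions of size $O(H)$ with period $P$, whose intervals are known in advance.

Process the rows from right to left.
Every jump lands in the row processed just before, so one sweep computes the values on the current row in $O(H)$ time.
The sweep returns a description with a larger period.
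Convert it back to the known intervals and the period $P$ by reading the first $P$ values of each interval.
This keeps the size and the period from growing from row to row.
The total time is $O(H^2)$, which proves Lemma~\ref{lem:strip}(2). \qed

\begin{thebibliography}{99}\small
\bibitem{AP} A.~Apostolico and F.~P. Preparata. Data structures and algorithms for the string statistics problem. \emph{Algorithmica} 15, 1996.
\bibitem{BP} A.~Barri\`ere and C.~Pit-Claudel. Linear matching of JavaScript regular expressions. \emph{Proc. ACM Program. Lang.} 8 (PLDI), 2024.
\bibitem{BGJ} P.~Bille, I.~L. G{\o}rtz, and R.~S. Jessen. Regular expression matching with ordered linear backreferences. arXiv:2609.16914, 2026.
\bibitem{BGL} K.~Bringmann, A.~Gr{\o}nlund, and K.~G. Larsen. A dichotomy for regular expression membership testing. \emph{FOCS}, 2017.
\bibitem{BLOP} G.~S. Brodal, R.~B. Lyngs{\o}, A.~\"Ostlin, and C.~N.~S. Pedersen. Solving the string statistics problem in time $O(n\log n)$. \emph{ICALP}, 2002.
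\bibitem{Buchi} J.~R. B\"uchi. Weak second-order arithmetic and finite automata. \emph{Z. Math. Logik Grundlagen Math.} 6, 1960.
\bibitem{DSL} J.~C. Davis, F.~Servant, and D.~Lee. Using selective memoization to defeat regular expression denial of service (ReDoS). \emph{IEEE S\&P}, 2021.
\bibitem{DBP} V.~Deng, A.~Barri\`ere, and C.~Pit-Claudel. On the computational complexity of JavaScript regex matching. arXiv:2603.26139, 2026.
\bibitem{FW} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. AMS} 16, 1965.
\bibitem{FL} M.~J. Fischer and R.~E. Ladner. Propositional dynamic logic of regular programs. \emph{JCSS} 18, 1979.
\bibitem{Fischer} N.~Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.
\bibitem{FC} A.~Frisch and L.~Cardelli. Greedy regular expression matching. \emph{ICALP}, 2004.
\bibitem{FH} H.~Fujinami and I.~Hasuo. Efficient matching with memoization for regexes with look-around and atomic grouping. \emph{ESOP}, 2024.
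\bibitem{GS} S.~Ginsburg and E.~H. Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific J. Math.} 16, 1966.
\bibitem{Gusfield} D.~Gusfield. \emph{Algorithms on Strings, Trees, and Sequences}. Cambridge University Press, 1997.
\bibitem{KU} S.~Kumabe and Y.~Uezato. On the complexity of the matching problem of regular expressions with backreferences. \emph{ICALP}, 2026. arXiv:2605.07289.
\bibitem{Liu} Y.~Liu, B.~\c{C}akar, A.~Agrawal, M.~Seo, J.~C. Davis, and D.~Lee. Regular expression denial of service induced by backreferences. arXiv:2602.21459, 2026.
\bibitem{MC} K.~Mamouras and A.~Chattopadhyay. Efficient matching of regular expressions with lookaround assertions. \emph{Proc. ACM Program. Lang.} 8 (POPL), 2024.
\bibitem{NNT} T.~Nogami, Y.~Nakamura, and T.~Terauchi. Hardness of regular expression matching with extensions. arXiv:2601.03020, 2026.
\bibitem{NT} T.~Nogami and T.~Terauchi. Efficient matching of some fundamental regular expressions with backreferences. \emph{MFCS}, 2025.
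\bibitem{Parikh} R.~J. Parikh. On context-free languages. \emph{J. ACM} 13, 1966.
\bibitem{SMV} Y.~Sakuma, Y.~Minamide, and A.~Voronkov. Translating regular expression matching into transducers. \emph{J. Applied Logic} 10, 2012.
\bibitem{U24} Y.~Uezato. Regular expressions with backreferences and lookaheads capture NLOG. \emph{ICALP}, 2024.
\bibitem{U26} Y.~Uezato. Paper in \emph{CPM}, 2026, as described in~\cite{BGJ,NNT}.
\bibitem{VW} V.~Vassilevska Williams and R.~Williams. Subcubic equivalences between path, matrix, and triangle problems. \emph{J. ACM} 65, 2018.
\end{thebibliography}

\end{document}
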